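\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\e{\varepsilon}
\def\Lie{\mathcal L}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Riem}{Riem}
\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\Hess}{Hess}
\begin{document}
\title{The converse of Birkhoff's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine when Einstein's vacuum equation with $\Lambda$-term forces a
symmetric metric to have a further Killing vector. The result covers multiply
warped products and arbitrary symmetry groups with non-degenerate orbits of
codimension $k\ge2$, in every signature and every dimension $N\ge 3$. If the
general invariant metric contains $b$ free functions and the general invariant
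1-form contains $a$, then a Birkhoff theorem holds if and only if $b=2a$, that
is, if and only if the symmetry leaves no polarization for gravitational waves.
For $N\ge4$ this happens only for warped products over a surface with one
warping function. In all other cases, an open and dense set of jets of
solutions has no Killing vectors except those shared by all metrics of the
ansatz. In Lorentzian signature with $k\ge3$, null orbits are included. This
proves, in a precise form, Schmidt's conjecture that Birkhoff-type theorems
require a reduction to two dimensions. We also settle the case $k=1$ for
multiply warped products and for compact connected groups.
\end{abstract}

\noindent Keywords: Birkhoff theorem, Einstein space, Killing vector, symmetry
reduction

\section{Introduction}

Spherical symmetry prescribes three Killing vectors, but the Schwarzschild
metric
\be
g=-\Bigl(1-\frac{2m}{r}\Bigr)dt^2+\frac{dr^2}{1-2m/r}+r^2d\Omega^2
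\ee
has four. Schmidt \cite{S13} distinguishes four readings of Birkhoff's theorem,
and two of them matter here. The field-theoretic reading says that there are no
spherical gravitational waves. The geometric reading says that the field
equation produces an isometry which the ansatz did not contain.

For the geometric reading, Schmidt considers Einstein warped products
\be\label{wp}
g=d\sigma^2+r^2h
\ee
with $k$-dimensional base and $n$-dimensional fibre. He proves that a further
Killing vector exists for $k=2$, and conjectures that such theorems occur only
in situations reducible to two dimensions. He lists $k\ge3$, $n\ge1$ among the
failures because his argument does not extend to that range. We shall prove
failure there, for generic solutions, and without assuming the form \eqref{wp}.

We first fix what is meant by an ansatz. All objects are smooth and locally
defined, and ``tensor'' means symmetric covariant 2-tensor unless the context
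says otherwise. An {\it ansatz} on an $N$-manifold consists of
\begin{itemize}
\item functions $x=(x^1,\dots,x^k)$, $k\ge1$, whose level sets, of dimension
$n=N-k$, are the {\it fibres};
\item pointwise independent 1-forms $\theta_1,\dots,\theta_a$, with
$\theta_i=dx^i$ for $i\le k$;
\item pointwise independent tensors $u_1,\dots,u_b$.
\end{itemize}
Functions of $x$ are called {\it admissible}. So are linear combinations of the
$\theta_\alpha$, or of the $u_\beta$, with admissible coefficients. We require
the ansatz to be consistent:
\begin{itemize}
\item[(A)] Let $g$ be an admissible metric. Every function, 1-form or tensor
built from admissible objects and $\Ric(g)$ by sums, tensor products, index
permutations, contractions and covariant derivatives is admissible. Its
coefficients are analytic functions of $x$, of the coefficients of the input,
and of their derivatives.
\end{itemize}
There are three main examples; (A) is checked for them in section 3.
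\begin{itemize}
\item[(W)] Multiply warped products
$g_{ij}(x)dx^idx^j+\sum_{\nu=1}^sf_\nu(x)h_\nu$, where each prescribed fibre
metric $h_\nu$ has $\Ric(h_\nu)={\rm const}\cdot h_\nu$. Here $a=k$ and
$b=k(k+1)/2+s$.
\item[(H)] All $G$-invariant objects on $\mathbb R^k\times G/H$, for any Lie
group $G$ and closed subgroup $H$.
\item[(L)] All objects invariant under a finite-dimensional Lie algebra of
analytic vector fields, near any point of a suitable open dense set.
\end{itemize}

A vector field is {\it expected} if it preserves every admissible tensor, or
equivalently if it is Killing for all admissible metrics. Such a field is
tangent to the fibres. For (W), the expected fields are the sums of Killing
vectors of the $h_\nu$. For (H) they can form a larger algebra than that of
$G$, as with $G_2/SU(3)=S^6$, but this owes nothing to the field equation.

Fix $\lambda\in\mathbb R$, and call $g$ Einstein if $\Ric(g)=\lambda g$. We say
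that the {\it Birkhoff theorem holds} for an ansatz if every admissible
Einstein metric has, at every point, a germ of a Killing vector which is not
expected. For $k\ge2$ we consider metrics with the following property:
\begin{itemize}
\item[(R)] The matrix $g^{ij}=g^{-1}(dx^i,dx^j)$ has rank at least two.
\end{itemize}
This is automatic if the fibres are non-degenerate. It is also automatic for
Lorentzian metrics if $k\ge3$, since then the rank is at least $k-1$.

Our main result is that, for $N\ge3$, {\it the Birkhoff theorem holds if and
only if $b=2a$, and otherwise a generic admissible Einstein metric has only
expected Killing vectors}. Section 2 treats the small dimensions, including
$k=1$. Section 3 interprets $b-2a$ as a number of polarizations and constructs
exact solutions. Section 4 uses these solutions to remove Killing vectors.
Section 5 contains the full statement, the resulting tables and some comments.

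We close this introduction with a short account of earlier work. Sufficient
conditions for a further Killing vector have a long history, see
\cite{Bona,BM,S97}. An and Wong \cite{AW} prove the theorem for warped products
over a surface assuming only that the base part of the Einstein tensor is pure
trace. Ferrando and S\'aez \cite{FS} replace the symmetry by a conformal
Killing--Yano tensor. Tuukkanen \cite{T} gives global versions, and a local one
which assumes only an $\mathfrak{so}(3)$ of Killing vectors with orbits of
dimension at most two. In the opposite direction, particular counterexamples
are known: the Einstein--Rosen waves, the multiply warped waves discussed by
Bronnikov and Melnikov \cite{BM}, and the squashed spheres of Bizo\'n, Chmaj
and Schmidt \cite{BCS}. The idea that wave degrees of freedom obstruct a
Birkhoff theorem is present in those papers, but we know of no earlier general
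converse. Without prescribed symmetry, Beig, Chru\'sciel and Schoen \cite{KID}
proved that generic vacuum data in several classes have no local Killing
vectors; like ours, their proof uses jets at a point. We also use the Killing
generators of Nomizu \cite{No} and the description of invariant fields by
Anderson, Fels and Torre \cite{AFT}. Lemma 3 is a version, within an ansatz, of
the classical local solvability of Einstein's equation, cf.\ \cite{Ga}.
Standard curvature formulas are taken from \cite{Be}.

\section{Small dimensions of the spaces}

{\it First case: $N=3$.} Einstein metrics have constant curvature. They
therefore have Killing vectors transverse to the fibres, and the Birkhoff
theorem holds.

\medskip
{\it Second case: \eqref{wp} with $k=2$, $n\ge1$.} We recall the proof from
\cite{S97,S13}. The base part of the field equation is
$\Ric(d\sigma^2)-(n/r)\Hess r=\lambda\,d\sigma^2$, so $\Hess r$ is pure trace.
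Hence $\xi_i=\e_{ij}r^{;j}$ is a Killing vector of the base which annihilates
$r$, and so it is a Killing vector of $g$. If its germ is zero, then $r$ is
locally constant and the base has constant curvature. In both cases there is a
Killing germ not tangent to the fibres.

\medskip
In the next two cases $k=1$ and $n\ge3$. The manifold is $\mathbb R\times Z$,
and the ansatz is (W), or (H) with $G$ compact and connected. Let $V$ be the
span of the $h_\nu$, or the space of invariant tensors on $Z$, respectively. A
vector field on $Z$ which preserves each element of $V$ is expected: together
with $\theta\otimes\theta$ it preserves any invariant 1-form $\theta$.

\medskip
{\it Third case: $k=1$, $\dim V=1$.} This is essentially due to Brinkmann
\cite{Br}. We may write $g=\e\,dt^2+r(t)^2h$ with $\e=\pm1$ and
$\Ric(h)=(n-1)\kappa h$. The field equation gives
\be\label{ode1}
r''=-\e\lambda r/n,\qquad \e r'^2+\lambda r^2/n=\kappa,\qquad
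r^2(r'/r)'=-\e\kappa .
\ee
A field $f\partial_t+Y$, with $Y$ tangent to $Z$, is Killing if and only if
\be\label{kil1}
\partial_tf=0,\qquad \partial_tY=-\e r^{-2}\grad_hf,\qquad
\Lie_Yh=-2f(r'/r)h .
\ee
It is expected exactly when $f=0$. If $\kappa=\lambda=0$, then $r$ is constant
and $\partial_t$ is Killing. Otherwise $r'$ vanishes on no interval, so a
solution with $f\not\equiv0$ yields a conformal vector of $h$ which is not
Killing.

Conversely, let $\Lie_{Y_0}h=2\sigma h$ with $\sigma\not\equiv0$. The identity
$\Lie_{Y_0}\Ric(h)=-(n-2)\Hess\sigma-(\Delta\sigma)h$ gives
$\Hess\sigma=-\kappa\sigma h$. Choose $t_0$ with $r'(t_0)\neq0$ and put
\[
f=-\frac{r(t_0)}{r'(t_0)}\,\sigma,\qquad
Y=Y_0-\e\Bigl(\int_{t_0}^tr^{-2}dt\Bigr)\grad_hf .
\]
By \eqref{ode1} this solves \eqref{kil1}. So an unexpected Killing germ exists
if and only if $\kappa=\lambda=0$ or $h$ has a non-Killing conformal germ at
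the point in question.

Spaces of constant curvature have such germs. If $\kappa\ne0$, the equation for
$\sigma$ shows that $\grad\sigma\not\equiv0$ lies in the kernel of the Weyl
tensor of $h$. For an Einstein product $S^2\times S^{n-2}$, $n\ge4$, this
kernel is zero, so the Birkhoff theorem fails. For (H), the condition
$\dim V=1$ means that the isotropy representation is irreducible, so the kernel
is zero or everything. If instead $\kappa=0$, the compact homogeneous space $Z$
is flat. Hence for (H) the criterion is that $Z$ has constant curvature.

\medskip
{\it Fourth case: $k=1$, $\dim V\ge2$.} We show that the Birkhoff theorem fails
for every $\lambda$ and both signs $\e$.

\medskip\noindent
{\bf Lemma 1.} {\it There are a metric $\gamma_0\in V$ and a non-zero
trace-free, divergence-free $K\in V$, diagonalizable with real eigenvalues,
such that every local Killing vector of $\gamma_0$ preserving $K$ preserves
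each element of $V$.}

\medskip\noindent
{\bf Proof.} For (W) take $\gamma_0=\sum h_\nu$ and a trace-free
$K=\sum c_\nu h_\nu$ with distinct constants $c_\nu$.

For (H), let $\gamma_0$ be a normal homogeneous metric, with
$\mathfrak g=\mathfrak h\oplus\mathfrak m$. Its invariant vector fields are
Killing, and for orthonormal $v,w\in\mathfrak m$ its sectional curvature is
\be\label{sec}
|[v,w]_{\mathfrak h}|^2+\tfrac14|[v,w]_{\mathfrak m}|^2 .
\ee
For $K\in V$ the field $v=\dv K$ is invariant, so
$\int|v|^2=-\int\langle K,\nabla v\rangle=0$. Thus all of $V$ is
divergence-free.

By \cite{CG}, the universal cover of a compact manifold with $\Ric\ge0$ is
isometric to $\mathbb R^q\times Z'$ with $Z'$ compact. Since $\gamma_0$ is
analytic, its local Killing vectors extend to this cover \cite{No}. The fields
generated by $\mathfrak g$ are bounded, so their Euclidean parts are
translations, and all translations occur by transitivity. The translations
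therefore commute with $\mathfrak g$ and with the deck group, and are lifts of
invariant parallel fields. The value $v\in\mathfrak m$ of such a field commutes
with $\mathfrak h$, and by \eqref{sec} with $\mathfrak m$. So $v$ is central in
$\mathfrak g$ and generates that field. In particular, translations preserve
all invariant objects.

Let $\mathfrak i$ be the space of Killing vectors of the cover which commute
with all invariant vector fields. By the preceding paragraph, the elements of
$\mathfrak i$ and all invariant objects descend to the compact manifold
$\hat Z=(\mathbb R^q/\mathbb Z^q)\times Z'$.

Consider the $K\in V$ whose eigenvalues on the span of the invariant vector
fields are simple eigenvalues of $K$. They form an open set. It contains
$\sum_jj\,\theta_j\otimes\theta_j$, where the $\theta_j$ are an orthonormal
basis of the invariant 1-forms on $Z$. In this set choose
$K\notin\mathbb R\gamma_0$ for which the linear map $Y\mapsto\Lie_YK$ on
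$\mathfrak i$ has maximal rank. Subtracting the trace changes none of these
properties.

A Killing vector $X$ preserving $K$ preserves the unit eigenfields of the simple
eigenvalues, so $X\in\mathfrak i$. Let $u\in V$. The rank of
$Y\mapsto\Lie_Y(K+\tau u)$ is constant for small $\tau$, so $X$ extends to a
smooth family of elements of the kernels. Differentiating at $\tau=0$ gives
$\Lie_Xu+\Lie_YK=0$ for some $Y\in\mathfrak i$. Integration by parts on
$\hat Z$ gives $\int\langle u,\Lie_WK\rangle=\int\langle W,w\rangle$ for all
vector fields $W$, where $w$ is built from $u,K,\gamma_0$ and is therefore
invariant. Consequently
\begin{align*}
\int|\Lie_Xu|^2&=-\int\langle\Lie_Xu,\Lie_YK\rangle
=\int\langle u,\Lie_{[X,Y]}K\rangle\\
&=\int\langle[X,Y],w\rangle=-\int\langle Y,[X,w]\rangle=0 .
\qquad\text{q.e.d.}
\end{align*}

For $g=\e\,dt^2+\gamma(t)$ with $\gamma(t)\in V$ and
$L=\frac12\gamma^{-1}\gamma'$, the field equation reads
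\begin{gather}
L'=-(\tr L)L+\e\bigl(\gamma^{-1}\Ric(\gamma)-\lambda\bigr),\label{ev}\\
\dv L=0,\qquad(\tr L)^2-\tr L^2=\e\bigl(\scal\gamma-(n-1)\lambda\bigr).
\label{con}
\end{gather}
By the Bianchi identity, the ordinary differential equation \eqref{ev}
propagates the constraints \eqref{con}. Take $\gamma(0)=\gamma_0$ and
$L(0)=\mu K+\tau\,{\rm id}$ with $\mu$ large. Then \eqref{con} reduces to
\[
n(n-1)\tau^2=\mu^2\tr K^2+\e\bigl(\scal\gamma_0-(n-1)\lambda\bigr),
\]
which has a solution $\tau$ of either sign.

As functions of $\tilde t=\mu t$, both $\gamma$ and $L/\mu$ depend smoothly on
$1/\mu$ up to $1/\mu=0$. The limit is a Kasner solution,
\[
L/\mu=\frac{T\,{\rm diag}(p_i)}{1+T\tilde t},\qquad T\ne0,\qquad
\sum p_i=\sum p_i^2=1 .
\]
Reversing the sign of $\tau$ replaces $p_i$ by $2/n-p_i$. Since $n\ge3$, we may
thus assume that some $p_i\notin\{0,1\}$.

For (W), the eigenvalues of $-\e(L'+L^2)$ are eigenvalues of the curvature
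operator of $g$. After division by $\mu^2$ they converge to
$-\e T^2p_i(p_i-1)/(1+T\tilde t)^2$. For (H), the Gauss and Codazzi equations
show that $\mu^{-4}|\Riem|^2$ converges to
\[
\frac{4T^4}{(1+T\tilde t)^4}
\Bigl(\sum_ip_i^2(p_i-1)^2+\sum_{i<j}p_i^2p_j^2\Bigr).
\]
The convergence includes $\tilde t$-derivatives. So in either case, for large
$\mu$, some function of $t$ with non-zero derivative at $t=0$ is constant along
all Killing flows. Near $t=0$, every Killing vector is therefore tangent to
$Z$. It is independent of $t$ by the mixed components of Killing's equation,
and it preserves $\gamma_0$ and $K$. By Lemma 1, all Killing germs at points of
$\{t=0\}$ are expected.

\medskip
{\it Fifth case: a general ansatz with $k\ge2$.} This occupies the next two
sections, which do not use the third and fourth cases.

\section{General metric ansatz}

Let us first check (A) for the three examples. For (W), the warped product
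formulas express $\nabla dx^i$, $\nabla h_\nu$ and $\Ric(g)$ through products
of the $dx^i$ and $h_\nu$. Their coefficients are rational in $g_{ij}$, $f_\nu$
and their derivatives. This class of products is closed under the operations in
(A).

For (H) and (L), those operations preserve invariance. In (H), take bases of
the $H$-fixed covectors and tensors at one point of $\mathbb R^k\times G/H$,
extend them by $\mathbb R^k\times G$, and read off coefficients along
$\mathbb R^k\times\{eH\}$. In (L), restrict to an open set where the orbits,
and the spaces of covectors and tensors fixed by the isotropy algebra, have
constant dimension. These spaces form analytic bundles, cf.\ \cite{AFT}, on
which the Lie derivative is a flat connection along the orbits. Analytic frames
on an analytic transversal thus extend locally to invariant frames, and
coefficients are read off on the transversal.

From now on $N\ge3$, and the admissible metric $g$ satisfies (R) at a point
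$p$. After an affine change of the $x^i$ we have $x(p)=0$, and $t=x^1$, $y=x^2$
satisfy
\be\label{ty}
\langle dt,dt\rangle=\e,\qquad\langle dy,dy\rangle=\e',\qquad
\langle dt,dy\rangle=0\qquad\text{at }p,
\ee
with $\e,\e'=\pm1$. Up to scale, $dt$ may be any non-null combination of the
$dx^i$. Such combinations span all the $dx^i$.

The distribution $E=\ker dt\cap\ker dy$ is non-degenerate near $p$. Call an
admissible 1-form or tensor {\it transverse} if it annihilates $\grad t$ and
$\grad y$. By (A), orthogonal projection to $E$ preserves admissibility. In
particular, the projection $g_E$ of $g$ is transverse. A {\it polarization} is
a trace-free transverse tensor.

At $p$ there are $a-2$ independent transverse 1-forms. An admissible tensor
splits into a quadratic form in $dt,dy$, symmetric products of $dt$ and of $dy$
with transverse 1-forms, and a transverse tensor. Since $\tr g_E=N-2\neq0$, the
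number of independent polarizations is
\be\label{count}
b-3-2(a-2)-1=b-2a .
\ee

We need the Cauchy--Kovalevskaya theorem with control of the order of
vanishing.

\medskip\noindent
{\bf Lemma 2.} {\it Let $z$ be one of the coordinates $x$. Consider a square
system $F(x,(\partial^\alpha f_J)_{|\alpha|\le m_J})=0$ which is analytic near
the origin and affine in the $\partial_z^{m_J}f_J$, with invertible coefficient
matrix at the origin. Suppose $F(x,0)=O(|x|^d)$, $d\ge0$. Then the unique
analytic solution with zero Cauchy data on $z=0$ satisfies
$f_J=O(|x|^{d+m_J})$.}

\medskip\noindent
{\bf Proof.} Write the system as $\partial_z^{m_I}f_I=\Phi_I$, so that
$\Phi_I(x,0)=O(|x|^d)$. Existence and uniqueness are the Cauchy--Kovalevskaya
theorem. We prove $\partial^\alpha f_I(0)=0$ for $|\alpha|<d+m_I$ by induction
on $\alpha_z-m_I$, where $\alpha_z$ counts the $z$-derivatives. If this number
is negative, the claim follows from the data. Otherwise
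$\partial^\alpha f_I=\partial^\beta\Phi_I$ with $|\beta|<d$ and
$\beta_z=\alpha_z-m_I$. The right side involves only derivatives
$\partial^\gamma f_J$ with $|\gamma|<d+m_J$ and $\gamma_z-m_J<\beta_z$. These
vanish at $0$ by induction. What remains is the $\beta$-th derivative of
$\Phi_I(x,0)$ at $0$, which is zero. q.e.d.

\medskip
Put $S(g)=\Ric(g)-\lambda g$ and $\hat S=S-\frac12(\tr S)g$, so that
$\dv\hat S=0$. The second derivatives of the metric enter $S_{AB}$ through
\be\label{symb}
\tfrac12g^{CD}\bigl(\partial_C\partial_Ag_{BD}+\partial_C\partial_Bg_{AD}
-\partial_C\partial_Dg_{AB}-\partial_A\partial_Bg_{CD}\bigr).
\ee
For admissible objects, the word analytic, the symbol $O(|x|^d)$ and the
derivatives $\partial_t,\partial_y$ will refer to the coefficients.

\medskip\noindent
{\bf Lemma 3.} {\it Let $\bar g$ be an analytic admissible metric satisfying
{\rm(R)} at $p$, with $S(\bar g)=O(|x|^d)$, $d\ge0$. Then there is an
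admissible Einstein metric $g'=\bar g+O(|x|^{d+2})$ near $p$.}

\medskip\noindent
{\bf Proof.} Choose $t,y$ as in \eqref{ty} for $\bar g$. By \eqref{symb}, the
admissible 1-form $\mathcal C(g)=\hat S(g)(\grad_gt,\cdot)$ contains no second
$t$-derivatives of the coefficients of $g$.

{\it Constraints.} Take $a-2$ constant combinations of the $\theta_\alpha$
which form a basis of the transverse 1-forms at $p$, and let $\omega$ be a
combination of these. Put
\be
g_1=(1+\varphi+t\psi)\,\bar g+t\,(dy\otimes\omega+\omega\otimes dy),
\ee
where $\varphi$, $\psi$ and the coefficients of $\omega$ depend on
$x^2,\dots,x^k$ only. Then $\mathcal C(g_1)|_{t=0}=0$ is a system of $a$
equations for $a$ unknowns. It has second order in $\varphi$, has first order
in $\psi$ and $\omega$, and is affine in $\varphi_{yy},\psi_y,\omega_y$.

By \eqref{symb}, a perturbation $f\bar g$ contributes
$-\frac{N-2}{2}(\Hess f-(\Box f)\bar g)$ to the principal part of $\hat S$. The
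term with $\omega$ contributes
$\frac{\e'}2(dt\otimes\omega_y+\omega_y\otimes dt)$ at $p$. So at the origin
these derivatives enter $\mathcal C$ through
\be
\frac{N-2}{2}\bigl(\e'\varphi_{yy}\,dt-\e\psi_y\,dy\bigr)
+\frac{\e\e'}{2}\,\omega_y .
\ee
This is an isomorphism onto the admissible covectors at $p$. Lemma 2 with $z=y$
gives a solution with $\varphi=O(|x|^{d+2})$ and $\psi,\omega=O(|x|^{d+1})$.
Hence $g_1=\bar g+O(|x|^{d+2})$ and $S(g_1)=O(|x|^d)$.

{\it Evolution.} Take $b-a$ constant combinations $u'_\beta$ of the $u_\beta$
which form a basis of the admissible tensors annihilating $\grad t$ at $p$.
Together with the tensors $dt\otimes\theta_\alpha+\theta_\alpha\otimes dt$ they
form an analytic basis of the admissible tensors near $p$. Put
$g'=g_1+\sum v_\beta(x)u'_\beta$, and require the $u'_\beta$-components of
$S(g')$ to vanish. By \eqref{symb}, the matrix multiplying the
$\partial_t^2v_\beta$ at the origin is $-\e/2$ times the identity. Lemma 2 with
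$z=t$ gives a solution $v_\beta=O(|x|^{d+2})$ with zero Cauchy data. In
particular $\mathcal C(g')=\mathcal C(g_1)=0$ on $t=0$.

{\it Propagation.} Now $S(g')=dt\otimes\theta+\theta\otimes dt$ for an analytic
admissible 1-form $\theta$. Then
$\mathcal C(g')=\langle dt,dt\rangle\,\theta$, so $\theta=0$ on $t=0$. The
identity $\dv\hat S(g')=0$ is a linear homogeneous first-order system for
$\theta$, whose $t$-derivative term is $\langle dt,dt\rangle\,\partial_t\theta$.
By uniqueness, $\theta=0$. q.e.d.

\medskip
We can now add a wave of arbitrarily high order to any solution. For $l\ge3$
define
\be
P=\begin{cases}{\rm Re}\,(t+iy)^l&\text{if }\e\e'=1,\\
(t+y)^l+(t-y)^l&\text{if }\e\e'=-1.\end{cases}
\ee
Then $\e P_{tt}+\e'P_{yy}=0$, and the polynomials $P_t$ and $P_y$ are linearly
independent.

\medskip\noindent
{\bf Lemma 4.} {\it Let $g$ be an admissible Einstein metric with \eqref{ty},
and let $e$ be a polarization near $p$. For every $l\ge3$ there is an
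admissible Einstein metric}
\be\label{wave}
g'=g+Pe+\rho,\qquad\rho=O(|x|^{l+1}).
\ee

\noindent
{\bf Proof.} Modulo $O(|x|^{l-1})$, the tensor $S(g+Pe)$ is obtained from
\eqref{symb} by freezing $g$ and $e$ at $x=0$ and letting both derivatives act
on $P$. Since $e$ is transverse and trace-free, the result is
$-\frac12(\e P_{tt}+\e'P_{yy})e=0$. Replace the coefficients of $g+Pe$ by their
Taylor polynomials of degree $l$, and apply Lemma 3 with $d=l-1$. q.e.d.

\section{Proof of the converse of Birkhoff's theorem}

Let $\mathcal J$ be the set of infinite jets $j_pg$ of admissible Einstein
metrics satisfying (R), at all points $p$. Give it the coarsest topology in
which $p$ and each derivative of $g$ at $p$ are continuous. Following
\cite{No}, let $\mathcal K(j_pg)$ be the space of 1-jets at $p$ of vector
fields $X$ with
\be\label{gen}
(\Lie_Xg)_p=0,\qquad(\Lie_X\nabla^i\Riem)_p=0\quad\text{for all }i\ge0 .
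\ee
It contains the 1-jet of every Killing vector defined near $p$. Let
$\mathcal J^\circ$ be the set of jets near which $\dim\mathcal K$ is constant.

\medskip\noindent
{\bf Lemma 5.} {\it The set $\mathcal J^\circ$ is open and dense in
$\mathcal J$. For each $j_pg\in\mathcal J^\circ$ there is an $m$ such that
$\mathcal K(j_pg')=\mathcal K(j_pg)$ whenever $j_pg'\in\mathcal J$ agrees with
$j_pg$ to order $m$.}

\medskip\noindent
{\bf Proof.} Conditions \eqref{gen} are linear equations on a
finite-dimensional space. Each depends continuously on finitely many
derivatives of $g$. At any given jet, finitely many of them already define
$\mathcal K$, so $\dim\mathcal K$ is upper semicontinuous. In any non-empty
open set, a jet minimizing $\dim\mathcal K$ therefore lies in
$\mathcal J^\circ$. This proves density, and openness is clear.

If $m$ is large, the finitely many equations defining $\mathcal K(j_pg)$ are
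the same for $g'$, so $\mathcal K(j_pg')\subset\mathcal K(j_pg)$. For large
$m$, the jet $j_pg'$ also lies in a neighbourhood of $j_pg$ on which the
dimension is constant. q.e.d.

\medskip
Assume now that $b>2a$. Let $g$ be an admissible Einstein metric, and let $X$
be a Killing vector on an open set $U$ at all of whose points the jet of $g$
lies in $\mathcal J^\circ$. We show that $X$ is expected.

Fix $p\in U$, functions $t,y$ as in \eqref{ty}, and a polarization $e$. Let
$g'$ be the metric \eqref{wave} with $l>\max(m,2)$. By Lemma 5, the field $X$
satisfies \eqref{gen} at $p$ for $g'$ as well. Since $\Lie_Xg=0$,
\be\label{u}
u:=\Lie_Xg'=X(P)\,e+P\,\Lie_Xe+\Lie_X\rho .
\ee

Use coordinates centred at $p$ which include $t$ and $y$. Suppose the Taylor
series of $u$ is $Q(t,y)f$ plus terms of degree $>d$, where $Q$ is homogeneous
of degree $d\ge2$ and $f$ is a constant tensor. We claim that
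\be\label{claim}
Q=0\qquad\text{or}\qquad f|_{E_p\times E_p}=0 .
\ee
By naturality, $\Lie_X\nabla^{d-2}\Riem(g')$ is the linearization of
$\nabla^{d-2}\Riem$ at $g'$ in the direction $u$. At $p$, only the terms with
$d$ derivatives of $u$ survive. So \eqref{gen} says that all derivatives of
order $d-2$ of
\[
\partial_B\partial_Cu_{AD}+\partial_A\partial_Du_{BC}
-\partial_A\partial_Cu_{BD}-\partial_B\partial_Du_{AC}
\]
vanish at $p$. Taking the indices $B,D$ along $E_p$ leaves
$(\partial_A\partial_CQ)f_{BD}=0$, which proves \eqref{claim}. We apply this
twice.

\medskip
{\it First step: $X$ is tangent to the fibres.} By \eqref{count} we can choose
$e$ with $e_p\ne0$. Being transverse, $e_p$ is then non-zero on
$E_p\times E_p$. The tensor \eqref{u} has no terms of degree below $l-1$, and
its part of degree $l-1$ is
\[
\bigl(dt(X_p)\,P_t+dy(X_p)\,P_y\bigr)\,e_p .
\]
By \eqref{claim} the bracket vanishes, so $dt(X_p)=0$. The possible $dt$ span
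the $dx^i$, and $p\in U$ was arbitrary. Hence $X(x^i)=0$ throughout $U$.

\medskip
{\it Second step: $X$ preserves all admissible tensors.} By the first step, $X$
annihilates admissible functions. Thus $X(P)=0$ and
$\Lie_X\rho=O(|x|^{l+1})$. For any polarization $e$, the tensor \eqref{u} now
begins with $P\,(\Lie_Xe)_p$. By \eqref{claim}, $(\Lie_Xe)_p$ vanishes on
$E_p\times E_p$.

Since $X$ preserves $g$, $t$ and $y$, it commutes with $\grad t$ and $\grad y$
and preserves $g_E$. So $\Lie_Xe$ also annihilates $\grad t$ and $\grad y$, and
therefore $(\Lie_Xe)_p=0$. Every transverse tensor is a polarization plus an
admissible multiple of $g_E$, so its Lie derivative vanishes at $p$ too.

If $\theta$ is a transverse 1-form with $\theta_p\ne0$, we apply this to
$\theta\otimes\theta$ and obtain $(\Lie_X\theta)_p=0$. By the splitting used
for \eqref{count}, the Lie derivative of every admissible tensor vanishes at
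$p$. Since $p\in U$ was arbitrary, $X$ is expected.

\section{Discussion}

We collect the results in the following statement.

\medskip\noindent
{\bf Theorem (Birkhoff's theorem and its converse).} {\it Let an ansatz with
$N\ge3$ and a constant $\lambda$ be given. In {\rm(i)--(iii)}, assume that
there are admissible metrics satisfying {\rm(R)}, and consider only these.
Their signature is arbitrary.
\begin{itemize}
\item[\rm(i)] The 1-jet of any admissible metric at any point is the 1-jet of
an admissible Einstein metric. Moreover $b\ge2a$. Equality holds if and only if
$N=3$, or $k=2$ and all admissible tensors restrict to multiples of the metric
on each fibre.
\item[\rm(ii)] If $b=2a$, the Birkhoff theorem holds. If also $N\ge4$, every
admissible metric is locally a warped product \eqref{wp} over a surface.
\item[\rm(iii)] If $b>2a$, the Birkhoff theorem fails. More strongly, the open
dense set $\mathcal J^\circ\subset\mathcal J$ has this property: if $g$ is an
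admissible Einstein metric with $j_pg\in\mathcal J^\circ$, then $p$ has a
neighbourhood in which every locally defined Killing vector of $g$ is expected.
\item[\rm(iv)] Let $k=1$ and $N\ge4$, and assume that solutions exist. For
{\rm(H)} with $G$ compact and connected, the Birkhoff theorem holds if and only
if $G/H$ is isotropy irreducible and of constant curvature. For {\rm(W)}, it
holds if and only if $s=1$ and either $\Ric(h_1)=0=\lambda$, or $h_1$ has a
non-Killing conformal germ at every point.
\end{itemize}}

\noindent
{\bf Proof.} (i) Replace the coefficients of the metric by their Taylor
polynomials of degree one, and use Lemma 3 with $d=0$. By \eqref{count} we have
$b\ge2a$, with equality exactly when $g_E$ spans the transverse tensors. This
is always so for $N=3$. If $N\ge4$ and $\theta\neq0$ is a transverse 1-form,
then $\theta\otimes\theta$ is independent of $g_E$. So equality forces $a=2$
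and hence $k=2$. For $k=2$, the distribution $E$ is tangent to the fibres, and
the transverse tensors correspond to the restrictions of admissible tensors to
the fibres.

(ii) For $N=3$ see the first case of section 2. Let $N\ge4$, so that $a=k=2$.
By (A), the 1-form dual to $[\grad t,\grad y]$ is admissible, hence a
combination of $dt$ and $dy$. So $E^\perp$ is integrable. Complete $t,y$ to a
coordinate system by functions constant on its leaves. Then
$g=g_{ij}(x)dx^idx^j+g_E$, and $\partial_t,\partial_y$ are admissible
combinations of $\grad t,\grad y$. The tensors $\Lie_{\partial_t}g_E$ and
$\Lie_{\partial_y}g_E$ are admissible and transverse, so they are admissible
multiples of $g_E$. Integration gives $g_E=r(x)^2h$ with $h$ independent of
$x$. The second case of section 2 now applies.

(iii) The set $\mathcal J$ is non-empty by (i), and $\mathcal J^\circ$ is open
and dense by Lemma 5. The map $q\mapsto j_qg$ is continuous, so
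$j_qg\in\mathcal J^\circ$ for all $q$ near $p$. Section 4 gives the assertion.

(iv) This was proved in the third and fourth cases of section 2. q.e.d.

\medskip\noindent
{\bf Summary of results.} Table 1 gives the answer for group actions. Isotropy
irreducible means here that the orbit carries only one invariant tensor up to
scale, which is the usual notion when the isotropy group is compact.

\begin{center}
\begin{tabular}{c|p{5.2cm}|p{5.6cm}}
$k$&Assumption&The Birkhoff theorem holds\\\hline
$1$&$G$ compact and connected&exactly for isotropy irreducible orbits of
constant curvature\\
$2$&non-degenerate orbits&exactly for isotropy irreducible orbits\\
$\ge3$&non-degenerate orbits, or Lorentzian signature&never
\end{tabular}

\medskip Table 1: Orbits of codimension $k$ in dimension $N\ge4$.
\end{center}

Table 2 gives the answer for the warped products \eqref{wp} of \cite{S13}. Their
fibres must be Einstein with constant scalar curvature for a solution to exist.

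\begin{center}
\begin{tabular}{l|l}
$(k,n)$&The Birkhoff theorem holds\\\hline
$(3,0)$, $(1,2)$, $(1,3)$, and $(2,n)$ with $n\ge1$&for every fibre\\
$(1,n)$ with $n\ge4$&for the fibres in (iv)\\
$k\ge3$ with $k+n\ge4$&for no fibre
\end{tabular}

\medskip Table 2: Warped products with $k\ge1$ and $k+n\ge3$.
\end{center}

\noindent
{\bf Comments.} 1. For $k\ge2$ the answer depends on neither $\lambda$ nor the
signature. By \eqref{count}, the absence of invariant polarizations is
equivalent to the presence of a further Killing vector in every solution. In
this sense the first and fourth readings of Birkhoff's theorem in \cite{S13}
coincide. Spherical symmetry has $a=2$ and $b=4$. A free action of $SU(2)$ in
five dimensions, which includes the metrics of \cite{BCS}, has $a=5$ and
$b=15$.

2. The last line of Table 1 is the precise form in which we prove Schmidt's
conjecture. In Riemannian or Lorentzian signature with $N\ge4$, no ansatz whose
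free functions depend on three or more variables has a Birkhoff theorem.

3. In \cite{S13}, all types $(1,n)$ with $n\ge3$ are listed as invalid. This
needs a correction. For fibres of constant curvature all of them are valid. In
particular $(1,3)$ is always valid, since three-dimensional Einstein spaces
have constant curvature.

4. Compactness of $G$ cannot be dropped from (iv). Let $G$ be the product of
$SO(3)$ with the group of orientation-preserving similarities of the plane,
acting on $S^2\times H^3$. An invariant metric with $k=1$ and Riemannian orbits
can be brought to the form
\[
\e\,dt^2+A(t)^2dz^2+B(t)^2e^{2z}(dw_1^2+dw_2^2)+C(t)^2d\Omega^2 .
\]
Here $R_{tz}=2(A'/A-B'/B)$, so the field equation makes $A/B$ constant. All six
Killing vectors of hyperbolic space then appear, and not all of them preserve
$dz^2$. Thus there are unexpected Killing vectors although the isotropy
representation is reducible.

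5. The theorem does not treat transitive groups, general groups with $k=1$, or
degenerate orbits violating (R). Nor does it concern hypotheses which are
differential conditions on the metric, such as the existence of the conformal
Killing--Yano tensors in \cite{FS}.

\end{document}
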